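\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[The dimension of divisibility]{A short proof of a tight bound for the dimension of divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial order has dimension at most $d$ if it embeds into a product of $d$ chains.
We give an explicit embedding which shows that the set $\{1,\dotsc,n\}$, ordered by divisibility, has dimension at most $(1+o(1))(\log n)^2(\log\log n)^{-2}$.
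This yields a short proof of a theorem of Souza and Versteegen, removes the factor $\log\log\log n$ from their bound, and matches the lower bound of Lewis and Souza up to a constant factor.
The embedding is obtained by reading the base $q$ digits of each prime as the coefficients of a polynomial over $\FF_q$.
\end{abstract}

\maketitle


\section{Introduction}

Following Dushnik and Miller~\cite{DM}, the \emph{dimension} $\dim P$ of a finite partially ordered set $P$ is the least $d$ for which $P$ has an embedding into $\RR^d$.
Here an \emph{embedding} is a map $\varphi \colon P \to \RR^d$ such that $a \leq_P b$ holds exactly when $\varphi(a) \leq \varphi(b)$ in every coordinate.

We write $\cD_S$ for a set $S$ of positive integers ordered by divisibility, and $[n]$ for $\{1,\dotsc,n\}$.
Logarithms are natural unless a base is shown.
The study of $\dim \cD_{[n]}$ was begun by Lewis and Souza~\cite{LS}, who proved that
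\begin{equation}
\label{eq:LS}
    \bigl(1/16 - o(1)\bigr) \frac{(\log n)^2}{(\log\log n)^2}
    \leq \dim \cD_{[n]}
    \leq \bigl(4 + o(1)\bigr) \frac{(\log n)^2}{\log\log n}.
\end{equation}
Souza and Versteegen~\cite[Theorem 1.2]{SV} narrowed the gap with the following bound, the best that we know of in the literature.

\begin{theorem}
\label{thm:SV}
As $n \to \infty$,
\begin{equation*}
    \dim \cD_{[n]}
    \leq \bigl(4/\log 2 + o(1)\bigr) \frac{(\log n)^2 \log\log\log n}{(\log\log n)^2}.
\end{equation*}
\end{theorem}

Their proof reduces the problem to squarefree integers and separates the primes into three ranges.
Each small prime receives its own coordinate.
The large primes are treated with random permutations, by refining a bound of F\"uredi and Kahn~\cite{FK}.
The remaining primes are cut into $O(\log\log\log n)$ intervals, and a cover-free family is built for each interval.

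We give one construction that treats all primes and all multiplicities together.
It proves the following strengthening of Theorem~\ref{thm:SV}.

\begin{theorem}
\label{thm:main}
As $n \to \infty$,
\begin{equation*}
    \dim \cD_{[n]} \leq \bigl(1 + o(1)\bigr) \frac{(\log n)^2}{(\log\log n)^2}.
\end{equation*}
\end{theorem}

In view of \eqref{eq:LS}, the order of magnitude of $\dim \cD_{[n]}$ is therefore $(\log n/\log\log n)^2$.

Like Souza and Versteegen, we attach polynomials over a finite field to the primes.
The new point is to let the degree grow with the prime, and to arrange that a prime only ever has to be distinguished from \emph{larger} primes.
The proof uses no earlier result on dimension or on cover-free families.

Section~\ref{sec:cover} introduces the polynomials and the one property that we need from them.
Section~\ref{sec:main} contains the embedding and the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} discusses related questions.


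\section{Cover-free families and polynomials}
\label{sec:cover}

A family of sets is \emph{$k$-cover-free} if none of its members lies in the union of $k$ others.
A classical example, due to Kautz and Singleton~\cite{KS} and to Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}, consists of the graphs of the polynomials of degree at most $h$ over $\FF_q$.
Each graph has $q$ points and any two share at most $h$, so the family is $k$-cover-free when $kh < q$.
This is the family used in~\cite{SV}.
It charges every prime factor of an integer the same amount $h$, which is efficient only for primes whose logarithms are comparable.
In the one-sided variant below, a prime factor $r$ is charged only $\log_q r$.

From now on, the letters $p$, $q$ and $r$ denote primes.
Fix $q$.
Expand each prime $p$ in base $q$ as $p = \sum_i c_i q^i$, with $0 \leq c_i < q$, and set
\begin{equation*}
    g_p(t) = \sum_i c_i t^i \in \FF_q[t].
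\end{equation*}
Distinct primes give distinct polynomials, and $\deg g_p \leq \log_q p$.

\begin{lemma}
\label{lem:point}
For every prime $p$ and every positive integer $b < q^q$, there is $x \in \FF_q$ such that $g_r(x) \neq g_p(x)$ for all primes $r > p$ that divide $b$.
\end{lemma}

\begin{proof}
If $r > p$, then $g_r - g_p$ is a nonzero polynomial of degree at most $\log_q r$, so it has at most $\log_q r$ roots.
The number of $x \in \FF_q$ that fail the condition is thus at most
\begin{equation*}
    \sum_{r \mid b,\; r > p} \log_q r \leq \log_q b < q. \qedhere
\end{equation*}
\end{proof}


\section{Dimension of the divisibility order}
\label{sec:main}

Lemma~\ref{lem:point} says nothing about the prime factors of $b$ below $p$.
We make these harmless by giving the primes rapidly increasing weights.
This amounts to comparing exponents colexicographically, as in~\cite[Lemma 3.1]{LS} and~\cite[Section 5]{SV}, both of which build on Dushnik~\cite{D}.
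The device of fixing one background order, so that an element competes only with later ones, also appears in a probabilistic argument of Hodor, Micek and Trotter~\cite[Section 3]{HMT}.

\begin{proposition}
\label{prop:embedding}
If $q$ is a prime and $n < q^q$, then $\dim \cD_{[n]} \leq q^2$.
\end{proposition}

\begin{proof}
Let $\nu_p(a)$ be the exponent of $p$ in $a$.
For $(x,y) \in \FF_q^2$ and $a \in [n]$, define
\begin{equation*}
    \varphi_{x,y}(a) = \sum_{p \,:\, g_p(x) = y} \nu_p(a)\, n^p.
\end{equation*}
We show that these $q^2$ functions are the coordinates of an embedding of $\cD_{[n]}$ into $\RR^{q^2}$.
Let $a, b \in [n]$.
If $a \mid b$, then $\varphi_{x,y}(a) \leq \varphi_{x,y}(b)$ for all $(x,y)$, term by term.

If $a \nmid b$, choose a prime $p$ with $\nu_p(a) > \nu_p(b)$.
Take $x$ from Lemma~\ref{lem:point} and put $y = g_p(x)$.
Then no prime larger than $p$ contributes to $\varphi_{x,y}(b)$.
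Counted with multiplicity, $b$ has fewer than $n$ prime factors, and those smaller than $p$ contribute at most $n^{p-1}$ each.
Hence
\begin{equation*}
    \varphi_{x,y}(b) < \nu_p(b)\, n^p + n^p \leq \nu_p(a)\, n^p \leq \varphi_{x,y}(a).
\end{equation*}
So $a \mid b$ if and only if $\varphi_{x,y}(a) \leq \varphi_{x,y}(b)$ for all $(x,y)$, as required.
\end{proof}

It remains to choose $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps > 0$, and let $q$ be the least prime exceeding $z = (1+\eps)\log n/\log\log n$.
For large $n$ we have
\begin{equation*}
    q \log q \geq z \log z = \bigl(1 + \eps - o(1)\bigr) \log n > \log n,
\end{equation*}
that is, $n < q^q$.
The prime number theorem gives $q = (1+o(1))z$, so by Proposition~\ref{prop:embedding},
\begin{equation*}
    \dim \cD_{[n]} \leq q^2 = \bigl((1+\eps)^2 + o(1)\bigr) \frac{(\log n)^2}{(\log\log n)^2}.
\end{equation*}
This holds for every $\eps > 0$, which proves the theorem.
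\end{proof}


\section{Final remarks}
\label{sec:remarks}

The prime number theorem affects only the leading constant.
Bertrand's postulate gives $q \leq 2z$ in the last proof, and so the constant $4$ in place of $1$, which is still enough to imply Theorem~\ref{thm:SV}.
We do not know whether the ratio of $\dim \cD_{[n]}$ to $(\log n/\log\log n)^2$ converges.
If it does, the limit lies between $1/16$ and $1$.

Souza and Versteegen~\cite[Section 8]{SV} observed that the factor $\log\log\log n$ could be removed given larger cover-free families, or better bounds on the dimension of two layers of the hypercube.
Our argument bypasses both problems and makes no progress on either.
It also leaves open the conjecture from~\cite{LS} that $\dim \cD_{[n]}$ has the same order as the $2$-dimension of $\cD_{[n]}$, in which each coordinate may take only two values.
The weights $n^p$ are not available in that setting.

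Theorem~\ref{thm:main} also applies to suborders of $\cD_{[n]}$.
For fixed $0 < \alpha < 1$, Lewis and Souza~\cite[Section 4]{LS} showed that $\dim \cD_{(n^\alpha,n]}$ is at least $\bigl((1-\alpha)^2/16 - o(1)\bigr)(\log n/\log\log n)^2$, so this dimension is now determined up to a constant factor as well.
For intervals of the form $[n/\kappa,n]$ with $n$ large in terms of $\kappa$, our result does not close the gap between their lower bound $\Omega\bigl((\log\kappa)^2/(\log\log\kappa)^2\bigr)$ and the upper bound $O\bigl((\log\kappa)^3/(\log\log\kappa)^2\bigr)$ of Haiman~\cite{H}.


\end{document}
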